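\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Fock}{{\rm Fock}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dg}{{\rm deg}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Chiral rings via localization]{Chiral rings of toric mirror symmetry via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borisov's theorem that the vertex algebras of toric
mirror symmetry have nonnegative Hamiltonians and that their chiral rings are
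the stringy cohomology spaces. A \v Cech complex and a convexity argument
replace the degeneration to a triangulation. As a result, the theorem holds
for all non-degenerate coefficient functions.
\end{abstract}

\maketitle

\section{Introduction}
Mirror symmetry predicts that two families of Calabi-Yau varieties can produce
the same superconformal field theories, with the two chiral rings exchanged.
In the toric setting, Borisov \cite{B1} proposed an algebraic model for the
holomorphic part of such a theory. It is an $N=2$ vertex algebra $V_{f,g}$,
which depends on dual reflexive Gorenstein cones $K$, $K^*$ in lattices $M$,
$N$ and on two coefficient functions $f$, $g$. By definition, it is the
cohomology of a lattice vertex algebra $\Fock_{M\oplus N}$ with respect to a
differential $D_f+D_g$.

The chiral rings are the kernels of two Hamiltonians $H_A$ and $H_B$. The
obstacle to computing them is that these operators are unbounded below on
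$\Fock_{M\oplus N}$. Borisov overcame it in \cite{B2}, where the next three
theorems appear under the more restrictive hypothesis that $f$ and $g$ are
\emph{strongly} non-degenerate. We assume only that they are non-degenerate.

\medskip\noindent
{\bf Theorem \ref{main}.}
\emph{The eigenvalues of $H_A$ and $H_B$ on $V_{f,g}$ are nonnegative
integers. Their kernels come from $\Fock_{K\oplus(K^*-\dg^*)}$ and
$\Fock_{(K-\dg)\oplus K^*}$ respectively.}

\medskip\noindent
{\bf Theorem \ref{sigma}.}
\emph{The algebra $V_{f,g}$ is of $\sigma$-model type.}

\medskip\noindent
{\bf Theorem \ref{chiral}.}
\emph{As a vector space, each chiral ring of $V_{f,g}$ is naturally isomorphic to}
$$
W_{f,g}=\bigoplus_{\theta\subseteq K}R_1(\theta,f)\otimes R_1(\theta^*,g).
$$

Here $\theta$ and $\theta^*$ run over pairs of dual faces, and $R_1$ denotes
Batyrev's spaces \cite{Bat}. Thus $W_{f,g}$ is the stringy cohomology space of
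Borisov and Mavlyutov \cite{BM}.

The center of \cite{B2} is a lower bound for $H_A$ on $D_f$-cohomology. It is
obtained there by reducing to multigraded Koszul complexes, degenerating
$\CC[K]$ along a specially chosen regular triangulation, resolving the limit
by simplicial cones, and estimating $H_A$ on each of them. Strong
non-degeneracy is what allows one to come back from the limit by
semicontinuity. It is still assumed in the later paper \cite{B3}.

Our proof of the bound needs none of these steps. Non-degeneracy implies that
the vacuum becomes $D_f$-exact once a ray generator of $K$ is inverted.
Therefore $\CC[K]$ may be replaced by its \v Cech complex with respect to any
set of ray generators. We take the generators on which the lattice part of
$H_A$ is negative. The cohomology of the \v Cech complex then lies where this
lattice part is positive, as one sees by sliding a convex set towards a point.
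That cohomology with supports has positive weights is an idea familiar from
Teleman's quantization theorem \cite{Tel}. Reading its graded pieces from the
topology of polyhedral sets is a standard toric method which goes back to
Demazure, see \cite{EMS}. Our contribution is to apply these ideas to the Fock
space itself.

Three further results are quoted in \cite{B2}, and we prove what is needed of
each. The first is \cite[Proposition 8.2]{B1}. We obtain it by Borisov's
nilpotence argument from the homotopy that we already have. The second is the
finiteness statement \cite[Lemma 4.5]{BL}, which we deduce from the same
\v Cech complex. With these, the proofs of Theorems \ref{main} and \ref{sigma}
use nothing deeper than the nerve theorem. The third, needed only for Theorem
\ref{chiral}, is the calculation of a double Koszul complex in
\cite[Theorem 10.2]{BM}. Its original proof had a gap, which was repaired in
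\cite{B3}. Here we follow \cite{BM,B3} in decomposing a sheaf on a fan and
comparing two filtrations. We also rely on the same two general facts: the
Cohen-Macaulay property of toric rings and the degree bounds for intersection
cohomology of cones. Our simplification of this step is more modest: a change
of grading treats the whole complex at once, with no separate vanishing
theorem for its summands.

Sections \ref{sec.lv} and \ref{sec.va} fix the definitions. Section
\ref{sec.nd} constructs the homotopy, and Section \ref{sec.cech} contains the
convexity argument. The two are combined in Section \ref{sec.main}. The chiral
rings are computed in Section \ref{sec.st}, and Section \ref{sec.oq} poses two
questions.

\section{Lattice vertex algebras}\label{sec.lv}
This section collects the standard formulas that we use, see \cite{Kac}.
Brackets of operators always denote super-commutators.

Let $M$ and $N$ be dual lattices of rank $r>0$, with dual bases $\{m_i\}$ and
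$\{n_i\}$. Extend their pairing to a symmetric form on $M\oplus N$ for which
$M$ and $N$ are isotropic. There are even modes $\lambda^{bos}_i$, $i\in\ZZ$,
and odd modes $\lambda^{ferm}_i$, $i\in\ZZ+\frac12$, which depend linearly on
$\lambda\in M_\CC\oplus N_\CC$. Their only nonzero brackets are
$$
[\lambda^{bos}_i,\mu^{bos}_{-i}]=i\,\lambda\cdot\mu,\qquad
[\lambda^{ferm}_i,\mu^{ferm}_{-i}]=\lambda\cdot\mu .
$$
For $m\in M$ and $n\in N$, the space $\Fock_{m\oplus n}$ is freely generated by
the negative modes from a vector $|m,n\rangle$. Positive modes kill this
vector, and $\lambda_0^{bos}$ multiplies it by $\lambda\cdot(m+n)$. A basis is
given by the \emph{monomials} $P|m,n\rangle$, where $P$ is a product of
negative modes of the $m_i$ and $n_i$. For $S\subseteq M_\RR\oplus N_\RR$, let
$\Fock_S$ be the direct sum of these spaces over the lattice points of $S$.

The space $\Fock_{M\oplus N}$ is a vertex algebra with vacuum $|0,0\rangle$.
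We write the field of an element $a$ as $\sum a_{(j)}z^{-j-1}$. The algebra is
generated by $\lambda^{bos}(z)=\sum\lambda_i^{bos}z^{-i-1}$,
$\lambda^{ferm}(z)=\sum\lambda_i^{ferm}z^{-i-\frac12}$ and the fields of the
even vectors $|m,n\rangle$. For $\lambda=m+n$ the latter are
\begin{equation}\label{vertex}
\ee^{\int\lambda^{bos}(z)}=\gamma_\lambda(-1)^{m_0^{bos}}z^{\lambda_0^{bos}}
\prod_{i<0}\ee^{-\lambda_i^{bos}z^{-i}/i}
\prod_{i>0}\ee^{-\lambda_i^{bos}z^{-i}/i},
\end{equation}
where $\gamma_\lambda$ shifts the lattice point by $\lambda$. They commute
with the odd modes and satisfy
\begin{equation}\label{lead}
\ee^{\int\lambda^{bos}(z)}|m',n'\rangle=
(-1)^{m\cdot n'}z^{m\cdot n'+m'\cdot n}\big(|m+m',n+n'\rangle+O(z)\big).
\end{equation}
The modes of an element of $\Fock_{m\oplus n}$ shift lattice points by $m+n$.
Finally, in any vertex algebra we have
\begin{equation}\label{der}
[a_{(0)},b_{(j)}]=(a_{(0)}b)_{(j)}.
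\end{equation}

\section{Vertex algebras of mirror symmetry and their chiral rings}\label{sec.va}
We now describe the objects introduced in \cite{B1,B2}.

Let $K\subset M_\RR$ and $K^*\subset N_\RR$ be dual rational polyhedral cones
of dimension $r$. We call the primitive generators of their rays
\emph{vertices}. The cones are assumed to be \emph{reflexive Gorenstein}: some
$\dg^*\in N$ equals $1$ on all vertices of $K$, and some $\dg\in M$ equals $1$
on all vertices of $K^*$. In particular, $\dg^*$ is interior to $K^*$. Put
$$
\Delta=\{m\in K\cap M: m\cdot\dg^*=1\},\quad
\Delta^*=\{n\in K^*\cap N:\dg\cdot n=1\}.
$$
We write $\CC[S]$ for the span of the symbols $[m]$ over the lattice points
$m$ of a set $S$. Coefficient functions $f:\Delta\to\CC$ and
$g:\Delta^*\to\CC$ determine the elements
$$
f_i=\sum_{m\in\Delta}f(m)(m\cdot n_i)[m],\qquad
g_i=\sum_{n\in\Delta^*}g(n)(m_i\cdot n)[n]
$$
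of the semigroup rings $\CC[K]$ and $\CC[K^*]$.

\begin{definition}
The function $f$ is \emph{non-degenerate} if $\CC[K]/(f_1,\dots,f_r)$ has
finite dimension. Equivalently, $\CC[K]$ is a finitely generated module over
$\CC[f_1,\dots,f_r]$. The same definition applies to $g$.
\end{definition}

\emph{From now on $f$ and $g$ are non-degenerate.}

\begin{definition}
The vertex algebra $V_{f,g}$ is the cohomology of $\Fock_{M\oplus N}$ with
respect to the sum $D=D_f+D_g$ of the anticommuting differentials
\begin{align*}
D_f&={\rm Res}_{z=0}\sum_{m\in\Delta}f(m)m^{ferm}(z)\ee^{\int m^{bos}(z)},\\
D_g&={\rm Res}_{z=0}\sum_{n\in\Delta^*}g(n)n^{ferm}(z)\ee^{\int n^{bos}(z)}.
\end{align*}
\end{definition}

The \emph{degree} of $P|m,n\rangle$ will mean $m\cdot\dg^*$. Note that $D_f$
preserves $n$ and raises the degree by one, while $D_g$ preserves $m$.

The $N=2$ structure enters only through its two grading operators, which
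commute with $D_f$ and $D_g$. Suppose that the indices of the modes in $P$ add
up to $-l$, and that $P$ has $p$ odd modes from $M$ and $q$ odd modes from
$N$. On $P|m,n\rangle$ these operators are
$$
L_{(1)}=m\cdot n+\tfrac12(\dg\cdot n+m\cdot\dg^*)+l,\quad
J_{(0)}=\dg\cdot n-m\cdot\dg^*+p-q.
$$
The Hamiltonians are $H_A=L_{(1)}-\frac12J_{(0)}$ and
$H_B=L_{(1)}+\frac12J_{(0)}$. Hence
\begin{equation}\label{HA}
H_A=m\cdot(n+\dg^*)+|P|,\qquad |P|=l-\tfrac12p+\tfrac12q\in\ZZ_{\geq0}.
\end{equation}
Only finitely many $P$ have a given value of $|P|$. We have $|P|=0$ exactly
when $P$ is a product of the modes $(m_i)^{ferm}_{-1/2}$.

\begin{definition}
An $N=2$ vertex algebra is \emph{of $\sigma$-model type} if the eigenvalues of
$H_A$ and $H_B$ lie in $\ZZ_{\geq0}$, those of $L_{(1)}$ lie in
$\frac12\ZZ_{\geq0}$, and all eigenspaces of $L_{(1)}$ have finite dimension.
Its \emph{chiral rings} are the $A$-ring $\ker H_A$ and the $B$-ring $\ker H_B$.
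\end{definition}

\begin{remark}\label{sym}
The construction is symmetric under the exchange of $(M,K,f)$ with
$(N,K^*,g)$, which exchanges $H_A$ and $H_B$. The sign in \eqref{vertex} is
taken care of by multiplying $\Fock_{m\oplus n}$ by $(-1)^{m\cdot n}$.
\end{remark}

\section{Non-degenerate coefficient functions}\label{sec.nd}
In this section we turn non-degeneracy into a contracting homotopy.

\begin{lemma}\label{homotopy}
For each vertex $v$ of $K$ there is an odd operator $h_v$ on
$\Fock_{M\oplus N}$ with the following properties.
\begin{enumerate}
\item[(a)] It preserves $n$ and shifts $m$ by elements of $K+\ZZ v$.
\item[(b)] $[D_f,h_v]=1$.
\item[(c)] $[D_g,h_v]$ strictly increases $v\cdot n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous ideal $(f_1,\dots,f_r)$ has finite codimension, so it contains
a power of $[v]$. Thus $\sum f_ia_i=1$ for some $a_i\in\CC[K+\ZZ v]$. Identify
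$[m]$ with $|m,0\rangle$ and put
$$
u=\sum_i(n_i)^{ferm}_{-1/2}\,a_i,\qquad h_v=u_{(-1)}.
$$
Then (a) is clear. By \eqref{lead} we have $D_fu=\sum f_ia_i=|0,0\rangle$, and
\eqref{der} gives (b). If $n\in\Delta^*$ satisfies $v\cdot n=0$, then $n$ is
nonnegative on $K+\ZZ v$, so $n^{ferm}(z)\ee^{\int n^{bos}(z)}u$ has no pole by
\eqref{lead}. Hence only those $n$ with $v\cdot n>0$ contribute to $D_gu$, and
\eqref{der} gives (c).
\end{proof}

A first consequence is the following version of \cite[Proposition 8.2]{B1}.

\begin{proposition}\label{key}
The inclusions of $\Fock_{M\oplus K^*}$ and $\Fock_{K\oplus N}$ into
$\Fock_{M\oplus N}$ induce isomorphisms on $D$-cohomology.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\Fock_{M\oplus K^*}$. Impose the inequalities
$v\cdot n\geq0$ one vertex of $K$ at a time. This gives a finite chain of
subcomplexes preserved by all $h_v$. The quotient at the step $v$ is spanned
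by monomials with $v\cdot n<0$, so $[D_g,h_v]$ is locally nilpotent on it. The
null-homotopic map $[D,h_v]=1+[D_g,h_v]$ is then invertible, and the quotient
is acyclic.
\end{proof}

\section{\v Cech complexes of a cone}\label{sec.cech}
This section involves no vertex algebras. Let $T$ be a nonempty set of
vertices of $K$. For $S\subseteq T$ put $K_S=K+{\rm span}_\RR(S)$. The
\v Cech complex of $T$ is $\bigoplus_{S\subseteq T}\CC[K_S]$, graded by $|S|$.
Its differential $\delta$ is the usual alternating sum of inclusions. It is a
direct sum of complexes $C_T(m)$, $m\in M$, where $C_T(m)$ has one basis vector
for each $S$ with $m\in K_S$. Consider the cone
$$
\sigma_T=\{\nu\in N_\RR:\ v\cdot\nu\leq0\text{ for }v\in T,\ \
v\cdot\nu\geq0\text{ for all other vertices }v\}.
$$

\begin{lemma}\label{convex}
If $C_T(m)$ is not exact, then $m\cdot\nu>0$ for all
$\nu\in\sigma_T\setminus K^*$.
\end{lemma}

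\begin{proof}
Suppose that $\nu\in\sigma_T\setminus K^*$ and $m\cdot\nu\leq0$. We show that
$C_T(m)$ is exact. For $m\in K$ this holds because it is the augmented cochain
complex of the simplex on $T$.

For $m\notin K$, the convex set $Y=\{y\in K^*:m\cdot y<0\}$ is nonempty. Put
$Y_v=Y\cap v^\perp$ and $Y_T=\bigcup_{v\in T}Y_v$. The dual cone of $K_S$ is
$K^*\cap S^\perp$, so $m\notin K_S$ if and only if $Y$ meets $S^\perp$. Up to a
shift, $C_T(m)$ is therefore the cochain complex of the simplex on $T$
relative to the nerve of $\{Y_v\}_{v\in T}$. By the nerve theorem \cite{Bj}, a
finite union of convex polyhedra is homotopy equivalent to its nerve. This
applies to $Y_T$ after scaling it onto the hyperplane $m\cdot y=-1$. So it is
enough to show that $Y_T$ is contractible.

Move $y\in Y$ along the segment $(1-t)y+t\nu$ for as long as it remains in
$K^*$, that is, until
$$
t=\min_{v:\ v\cdot\nu<0}\ \frac{v\cdot y}{v\cdot y-v\cdot\nu}<1.
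$$
The point stays in $Y$ because $m\cdot\nu\leq0$. All vertices in the minimum
belong to $T$, so the endpoint defines a continuous map $\rho:Y\to Y_T$. A
point that starts in $Y_v$ with $v\in T$ stays in $Y_v$, because
$v\cdot\nu\leq0$ while $v$ is nonnegative on $K^*$. Thus the identity of $Y_T$
is homotopic to $\rho|_{Y_T}$, which factors through the convex set $Y$.
\end{proof}

\section{Main Theorem}\label{sec.main}
We can now locate the cohomology of $D_f$, and then that of $D$.

Let $s$ be the number of vertices of $K$. Choose finitely many lattice
generators for each cone $\sigma_T$, and an integer $c>0$ such that
$\nu+c\,\dg^*\in K^*$ for all these generators $\nu$. Put
$$
N_k=K^*-(ck+1)\dg^*\ \text{ for }k\geq0,\qquad
N_k=\emptyset\ \text{ for }k<0.
$$

\begin{proposition}\label{support}
Suppose that the $D_f$-cohomology of $\Fock_{K\oplus n}$ contains a nonzero
class of degree $a$ with $H_A=k$. Then $n\in N_k$ and $a<s$.
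\end{proposition}

\begin{proof}
For a nonempty set $T$ of vertices, consider the double complex
$$
\bigoplus_{S\subseteq T}\Fock_{K_S\oplus n}
$$
with differentials $\delta$ and $D_f$. It has finitely many columns. Each
summand with $S\neq\emptyset$ is contracted by $h_v$ for any $v\in S$. So the
total cohomology is the $D_f$-cohomology of $\Fock_{K\oplus n}$. It follows
that the $\delta$-cohomology has a nonzero part of total degree $a$ with
$H_A=k$. As a $\delta$-complex, our space is
$\bigoplus_mC_T(m)\otimes\Fock_{m\oplus n}$. By \eqref{HA} and Lemma
\ref{convex}, there is an $m\in M$ with
\begin{equation}\label{three}
m\cdot\dg^*\geq a-|T|,\qquad m\cdot(n+\dg^*)\leq k,\qquad
m>0\text{ on }\sigma_T\setminus K^*.
\end{equation}

First let $T$ consist of all vertices. Then $-\dg^*\in\sigma_T\setminus K^*$,
so $a-s\leq m\cdot\dg^*<0$.

Next put $n'=n+\dg^*$. If $n'\in K^*$, then $k\geq0$ by \eqref{HA}, and
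$n\in N_0\subseteq N_k$. Otherwise take $T=\{v:v\cdot n'<0\}$. Then
$n'\in\sigma_T\setminus K^*$, and \eqref{three} gives
$$
0<m\cdot n'\leq k.
$$
This settles all $k\leq0$. For $k>0$, note that $m\geq0$ on all of $\sigma_T$,
since $\sigma_T+\varepsilon n'\subseteq\sigma_T\setminus K^*$ for
$\varepsilon>0$. Moreover, $m\geq1$ on the generators that lie outside $K^*$.
Hence $\nu+c(m\cdot\nu)\dg^*\in K^*$ for every generator $\nu$, and by
linearity for $\nu=n'$. Therefore $n'+ck\,\dg^*\in K^*$, as claimed.
\end{proof}

\begin{theorem}\label{main}
The eigenvalues of $H_A$ and $H_B$ on $V_{f,g}$ are nonnegative integers. The
kernel of $H_A$ is the $D$-cohomology of the $H_A=0$ part of
$\Fock_{K\oplus(K^*-\dg^*)}$. The kernel of $H_B$ is the $D$-cohomology of the
$H_B=0$ part of $\Fock_{(K-\dg)\oplus K^*}$.
\end{theorem}

\begin{proof}
By \eqref{HA}, the operator $H_A$ is diagonalizable with integer eigenvalues.
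Fix $k\in\ZZ$ and work in the eigenspace $H_A=k$. The quotient
$\Fock_{K\oplus N}/\Fock_{K\oplus N_k}$ is $D_f$-acyclic by Proposition
\ref{support}. Let $x$ be a $D$-cocycle in it. The component of $x$ of top
degree is $D_f$-closed, so it equals $D_fy$ for a homogeneous $y$, and $x-Dy$
has smaller top degree. Degrees are nonnegative, so repeating this shows that
$x$ is $D$-exact.

Together with Proposition \ref{key}, this proves that $\Fock_{K\oplus N_k}$
computes the $H_A=k$ part of $V_{f,g}$. The cases $k<0$ and $k=0$ are the
claims about $H_A$. Those about $H_B$ follow by Remark \ref{sym}.
\end{proof}

\begin{theorem}\label{sigma}
The algebra $V_{f,g}$ is of $\sigma$-model type.
\end{theorem}

\begin{proof}
Since $2L_{(1)}=H_A+H_B$, it is enough by Theorem \ref{main} to show that the
$H_A=k$ part of $V_{f,g}$ has finite dimension for each $k\geq0$. Let $F$ be
the span of the monomials in $\Fock_{K\oplus N_k}$ with $H_A=k$ and degree less
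than $s$. Let $Z\subseteq F$ be the space of $D$-cocycles. By Proposition
\ref{support} we can lower the top degree of a cocycle, as in the last proof,
until it is less than $s$. So every class with $H_A=k$ is represented in $Z$.

The operators
$$
\hat g_i=[D,(m_i)^{ferm}_{-1/2}]
=\sum_{n\in\Delta^*}g(n)(m_i\cdot n)\,|0,n\rangle_{(-1)}
$$
commute with each other, preserve $F$, and send cocycles to coboundaries. Our
eigenspace is therefore a quotient of $Z/\sum\hat g_iZ$. As polynomial rings
are noetherian, it suffices to show that $F$ is finitely generated over
$\CC[\hat g_1,\dots,\hat g_r]$.

The monomials $P|m,n\rangle$ in $F$ involve finitely many $m$. They also
involve finitely many $P$, since $|P|\leq k+cks$ by \eqref{HA}. Filter $F$ by
the number of even modes from $N$ in $P$ minus the number of even modes from
$M$. This filtration is finite, and every $n_j^{bos}$ with $n\in N$ and
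$j\neq0$ raises it. By \eqref{vertex}, on the associated graded space
$|0,n'\rangle_{(-1)}$ sends $P|m,n\rangle$ to $P|m,n+n'\rangle$ if
$m\cdot n'=0$, and to zero otherwise. For fixed $m$ and $P$, the condition
$H_A=k$ prescribes a value $t$ of $m\cdot n$. So the associated graded module
is a finite sum of modules
$$
\CC[N_k\cap\{m\geq t\}]\,/\,\CC[N_k\cap\{m>t\}]
$$
on which $\hat g_i$ acts as $g_i$. These are subquotients of
$\CC[N_k]\cong\CC[K^*]$, which is finitely generated because $g$ is
non-degenerate.
\end{proof}

\section{Relation to stringy cohomology}\label{sec.st}
It remains to compute the complex provided by Theorem \ref{main}. Let $Q$ be
the quotient of $\CC[K]\otimes\CC[K^*]$ by the span of all $[m]\otimes[n]$ with
$m\cdot n>0$. Put
$$
E=Q\otimes\textstyle\bigwedge M_\CC,\qquad
d=-\sum_if_i\otimes(m_i\wedge)+\sum_ig_i\otimes\iota(n_i),
$$
where $\iota$ denotes contraction. The operator $d$ does not depend on the
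choice of dual bases.

\begin{proposition}\label{small}
The $A$-ring of $V_{f,g}$ is the cohomology $H(E)$ of $(E,d)$.
\end{proposition}

\begin{proof}
By \eqref{HA}, the $H_A=0$ part of $\Fock_{K\oplus(K^*-\dg^*)}$ is spanned by
the monomials $P|m,n-\dg^*\rangle$ with $m\in K$, $n\in K^*$, $m\cdot n=0$ and
$|P|=0$. This space is $E$. For $m'\in\Delta$ and $n'\in\Delta^*$ we have
$$
(m')^{ferm}(z)P=m'\wedge P+O(z),\qquad
(n')^{ferm}(z)P=z^{-1}\iota(n')P+O(1).
$$
By \eqref{lead}, the corresponding vertex operators have leading factors
$(-z)^{m'\cdot n-1}$ and $z^{m\cdot n'}$. Taking residues gives $D=d$, and
Theorem \ref{main} applies.
\end{proof}

Let $\theta$ be a face of $K$, with relative interior $\theta^\circ$ and dual
face $\theta^*=K^*\cap\theta^\perp$. The ring
$A_\theta={\rm Sym}(N_\CC/\theta^\perp)$ acts on $\CC[\theta]$ and
$\CC[\theta^\circ]$, with $n_i$ acting by the restriction of $f_i$. Both
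modules are finitely generated, since $f$ is non-degenerate. By theorems of
Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, both are
Cohen-Macaulay of dimension $\dim\theta$. Hence they are free over $A_\theta$.

\begin{definition}
Let $R(\theta)$ and $R(\theta^\circ)$ be the quotients of $\CC[\theta]$ and
$\CC[\theta^\circ]$ by the images of all $f_i$. The image of
$R(\theta^\circ)\to R(\theta)$ is denoted by $R_1(\theta,f)$. For faces of
$K^*$ we use $g$ in place of $f$.
\end{definition}

We need one fact about intersection cohomology of cones. Give $N_\CC$ degree
two. A \emph{sheaf} $\cL$ is a collection of graded $A_\theta$-modules
$\cL_\theta$ with compatible restriction maps to smaller faces. Write
$\cL_{\partial\theta}$ for their inverse limit over the proper faces of
$\theta$. The \emph{minimal sheaf} $\cL^\tau$ of a face $\tau$ is defined as
follows \cite{BBFK,BrL}. It vanishes on faces that do not contain $\tau$. The
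module $\cL^\tau_\tau$ is free on one generator, which we place in degree
$\dim\tau$. For $\theta\supsetneq\tau$, the map
$\cL^\tau_\theta\to\cL^\tau_{\partial\theta}$ is a minimal free cover.

\begin{theorem}[{\cite{Karu}, see \cite[Theorem 2.6]{Br}}]\label{IH}
For $\theta\supsetneq\tau$, the module $\cL^\tau_\theta$ is generated in degrees
less than $\dim\theta$, and the kernel of
$\cL^\tau_\theta\to\cL^\tau_{\partial\theta}$ is generated in degrees greater
than $\dim\theta$.
\end{theorem}

This is a consequence of the Hard Lefschetz theorem for polytopes. The sources
work over $\RR$, but the construction commutes with extension of scalars.

\begin{lemma}\label{weight}
The vector spaces $\CC[\theta]$ admit gradings, called weights, which are
preserved by restrictions and raised by two by each $f_i$, such that
\begin{enumerate}
\item[(a)] $R(\theta)$ has weights $\leq\dim\theta$ and $R(\theta^\circ)$ has
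weights $\geq\dim\theta$;
\item[(b)] $R(\theta^\circ)\to R(\theta)$ is bijective in weight $\dim\theta$.
\end{enumerate}
In particular, the part of weight $\dim\theta$ in either space is
$R_1(\theta,f)$.
\end{lemma}

\begin{proof}
With doubled degrees, the free modules $\CC[\theta]$ form a sheaf. Restriction
to the boundary is surjective, with kernel $\CC[\theta^\circ]$. Such a sheaf is
a direct sum of shifted minimal sheaves, by the following argument from
\cite{BBFK,BrL}. Suppose that it has been identified with such a sum $\cL$ on
the faces of dimension less than $\dim\theta$. Then $\CC[\theta]$ and
$\cL_\theta$ are free covers of $\cL_{\partial\theta}$, and the second is
minimal. So the first is the direct sum of the second and a free module that
maps to zero. We add to $\cL$ a shifted copy of $\cL^\theta$ for each generator
of this free module, and continue.

Define the weight by undoing all the shifts. The copies of $\cL^\theta$
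contribute the same space of weight $\dim\theta$ to $R(\theta)$ and to
$R(\theta^\circ)$. By Theorem \ref{IH}, the other summands contribute smaller
weights to $R(\theta)$ and larger weights to $R(\theta^\circ)$.
\end{proof}

Let $\det\theta$ be the top exterior power of the complex span of $\theta$.
The lattice gives it a generator, unique up to sign. Fixing these signs is the
only choice involved in the isomorphism below.

\begin{theorem}\label{chiral}
As a vector space, each chiral ring of $V_{f,g}$ is naturally isomorphic to
$W_{f,g}=\bigoplus_\theta R_1(\theta,f)\otimes R_1(\theta^*,g)$.
\end{theorem}

\begin{proof}
By Remark \ref{sym} and Proposition \ref{small}, it is enough to compute
$H(E)$. For $X\in\{\theta,\theta^\circ\}$ and
$Y\in\{\theta^*,\theta^{*\circ}\}$, consider
$E(X,Y)=\CC[X]\otimes\CC[Y]\otimes\bigwedge M_\CC$ with the differential $d$.
Choose the bases so that $m_1,\dots,m_p$ is a basis of the span of $\theta$.
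Then only $f_1,\dots,f_p$ and $g_{p+1},\dots,g_r$ act nontrivially. So $E(X,Y)$
is a tensor product of two Koszul complexes of regular sequences, and
\begin{equation}\label{koszul}
H(E(X,Y))=R(X)\otimes R(Y)\otimes\det\theta.
\end{equation}
Inclusion and restriction of monomials give maps of complexes
$$
\bigoplus_\theta E(\theta^\circ,\theta^{*\circ})
\stackrel{\phi}{\longrightarrow}E\stackrel{\psi}{\longrightarrow}
\bigoplus_\theta E(\theta,\theta^*).
$$
Their composite is diagonal, since $\theta\subseteq\tau$ and
$\theta^*\subseteq\tau^*$ force $\theta=\tau$. By \eqref{koszul}, its image on
cohomology is $W_{f,g}$. It therefore suffices to prove that
$\dim H(E)\leq\dim W_{f,g}$, for then $\psi$ maps $H(E)$ isomorphically onto
$W_{f,g}$.

Apply Lemma \ref{weight} to $K$ and to $K^*$. For $x\in\CC[K]$ of weight
$\alpha$, $y\in\CC[K^*]$ of weight $\beta$ and $P\in\bigwedge^lM_\CC$, put
$$
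w(x\otimes y\otimes P)=\alpha-\beta-2l+r.
$$
This grading descends to $E$, because the ideal defining $Q$ is the
intersection of the kernels of the restrictions to
$\CC[\theta]\otimes\CC[\theta^*]$. It is preserved by $d$. On the space
\eqref{koszul} it equals
$$
w=(\alpha-\dim\theta)-(\beta-\dim\theta^*).
$$

Filter $E$ by the kernels of the restrictions to
$\bigoplus_{\dim\theta<j}E(\theta,\theta^*)$. The associated graded complex is
$\bigoplus_\theta E(\theta^\circ,\theta^*)$. By Lemma \ref{weight}, its
cohomology has $w\geq0$, and the part with $w=0$ is $W_{f,g}$. Hence the part
of $H(E)$ with $w\leq0$ has dimension at most $\dim W_{f,g}$.

Now filter by $\dim\theta^*$ instead. The associated graded complex is
$\bigoplus_\theta E(\theta,\theta^{*\circ})$, whose cohomology has $w\leq0$. So
all of $H(E)$ has $w\leq0$, and the inequality follows.
\end{proof}

\begin{remark}
The proof also shows that $\phi$ is surjective on cohomology. Thus the $A$-ring
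is spanned by the classes of $P|m,n-\dg^*\rangle$ with $P\in\det\theta$,
$m\in\theta^\circ$ and $n\in\theta^{*\circ}$. These are the representatives
given in \cite{B2}.
\end{remark}

\begin{example}\label{two}
The calculation of $H(E)$ requires some input that depends on the
characteristic, as Theorem \ref{IH} does. Let $K$ and $K^*$ both be generated
by $(\pm1,1)\in\ZZ^2$, and let $f=g=1$. Then $E$ is defined over $\ZZ$, and $f$
and $g$ are non-degenerate both over $\CC$ and modulo $2$. Rays have $R_1=0$,
and $R_1(K,f)$ is the ideal of $R(K)$ generated by $[(0,1)]$. This ideal is a
line over $\CC$ and vanishes modulo $2$. So $\dim W_{f,g}$ drops from two to
zero modulo $2$, whereas $\dim H(E)$ cannot drop.
\end{example}

\section{Open questions}\label{sec.oq}
We end with two questions that our method does not answer. The first sharpens
a question from \cite{B2}.

\begin{question}
Are the dimensions of the eigenspaces of $L_{(1)}$ on $V_{f,g}$ the same for
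all non-degenerate $f$ and $g$?
\end{question}

\begin{question}
Can the inequality $\dim H(E)\leq\dim W_{f,g}$ be proved by a direct positivity
argument, without Theorem \ref{IH}? By Example \ref{two}, no proof can work
over every field.
\end{question}

\end{document}
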